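\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\ns}[1]{\|#1\|_{\mathrm{s}}}
\newcommand{\nw}[1]{\|#1\|_{\mathrm{w}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Efficiency and Minimax Analysis of Model Selection Criteria\\ for General Hidden Markov Models}
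\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines how well Model Selection Criteria predict for strongly mixing, analytically parameterised hidden Markov models (HMMs) on general state spaces. The dimension may grow with the sample size $n$, and no candidate model need be correct. Under a quantitative identifiability condition, we prove that AIC is asymptotically efficient in Shibata's sense and minimax-rate optimal, whereas BIC loses a logarithm. This establishes a conjecture of Yonekura, Beskos and Singh under that condition. Without the condition the conjecture is false: for standard nonparametric HMMs, every fixed multiple of the AIC penalty can miss the optimal rate by a power of $n$. We show that a penalty of order $\log\log n$ per parameter gives an oracle inequality with no identifiability assumption, and that this order cannot be lowered.
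\end{abstract}

\section{Introduction}

Hidden Markov models (HMMs) describe time series driven by an unobserved state, with uses ranging from econometrics to genomics; see \cite{cmr} and \cite{dms}. The size of the model is usually chosen by AIC \citep{akaike} or BIC \citep{schwarz}. BIC is meant to identify a correct model when there is one. The case for AIC rests on prediction when all candidates are wrong. AIC is asymptotically efficient for linear regression and autoregression \citep{shib80,shib81,ingwei,jirak}, and sharp results are available for histograms \citep{saumard}. Penalties proportional to the dimension attain minimax rates in many problems with independent data \citep{bbm}.

For general HMMs, the theory of these criteria concerns a fixed list of models. \cite{ybs} prove that BIC is strongly consistent and AIC is not, for nested regular models of which one is correct. \cite{fuh} treat a wider class and obtain error exponents. \cite{ybs} conjecture that AIC is minimax-rate optimal for general HMMs while BIC is not. They also ask what the criteria do when no model is correct.

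The closest results in growing dimension need much heavier penalties. \cite{leh} proves an oracle inequality for finite-state HMMs, with the loss used here and a penalty exceeding $(\log n)^{10}$ per parameter. \cite{aubert} treat general dependent data, with an in-sample loss and a penalty of order at least $(\log n)^2$ per parameter. Neither result covers AIC or BIC, although both allow unbounded densities and less smooth parameterisations than we do. \cite{dgl} use least squares, with a penalty of order $\log n$ per parameter.

Our loss is the Kullback--Leibler rate from the data generating process to the fitted HMM. The main results are the following.
\begin{itemize}
\item[(i)] For stably identifiable models, the risk of AIC is at most $1+\epsilon$ times that of the best model in the list, plus $C_\epsilon/n$ (Theorem~\ref{th:aic}). AIC attains the minimax rate over approximation classes, and BIC loses a logarithmic factor (Theorem~\ref{th:minimax}). The conditions are verified for finite-state HMMs with unknown emission densities, and for a continuous-state HMM with unknown transition density.
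\item[(ii)] With no identifiability condition and no restriction on the dimension $d$, the penalty $C\,d\log\log n$ gives an oracle inequality (Theorem~\ref{th:loglog}).
\item[(iii)] Without stable identifiability, AIC and all its fixed multiples can lose a power of $n$. So can the penalty $c\,d\log\log n$ when $c$ is small (Theorem~\ref{th:fail}). Thus the conjecture is false in full generality, and the order in (ii) is optimal.
\end{itemize}
To our knowledge, (i) is the first efficiency theorem for AIC in HMMs.

Several ingredients are borrowed. Analytic continuation of the filter is due to \cite{han} and \cite{tadic}. Our concentration inequality starts from the classical arguments of \cite{doeblin} and \cite{gordin}. In place of chaining, we bound the maximum of a polynomial through a high moment and a dimension count. This idea is in \cite{barvinok}, and its version with Fekete points is folklore \citep[see][]{altschuler}. The quadratic expansion is in the spirit of \cite{spok}. The counterexample embeds a spiked tensor model in an HMM, and adapts the second moment method for that model \citep[see][]{perry}. We prove the versions that we need.

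Section~\ref{sec:bounds} gives the setting and uniform bounds for the log-likelihood. Section~\ref{sec:local} derives its quadratic expansion. Section~\ref{sec:main} contains the positive results, and Section~\ref{sec:examples} applies them to two families of HMMs. Section~\ref{sec:fail} proves the negative result, and Section~\ref{sec:final} lists some open questions.

\section{Likelihood Bounds under No-Model-Correctness}
\label{sec:bounds}

\subsection{Models and Data}

The observations $y_{1:n}$ take values in a standard Borel probability space $(\mathsf Y,\nu)$. Throughout, $n\ge16$ and $\Lambda:=\log n$. We are given a finite list of models $\mathcal M_1,\dots,\mathcal M_J$, which may depend on $n$. Model $\mathcal M_j$ has a compact parameter set $\Theta_j\subset\RR^{d_j}$, $d_j\ge1$, and a probability space $(\mathsf X,\mu)$ of hidden states. It has transition densities $q_\theta(x'|x)$ with respect to $\mu$ and emission densities $g_\theta(y|x)$ with respect to $\nu$. We drop the index $j$ when only one model is in view.

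Put $\psi_\theta(x,x',y):=q_\theta(x'|x)g_\theta(y|x')$. For an arbitrary initial law $\eta$, the log-likelihood is
\[
\ell(\theta):=\log\int\eta(dx_0)\prod_{t=1}^n\psi_\theta(x_{t-1},x_t,y_t)\,\mu(dx_t).
\]
Let $\hat\theta_j$ maximise it over $\Theta_j$, and let $P_\theta$ be the stationary law of the observations under $\theta$. One constant $B\ge2$ serves for all models.

\begin{assumption}\label{a:mix}
For all $\theta,x,x',y$ we have $B^{-1}\le q_\theta(x'|x)\le B$, $g_\theta(y|x)\le B$ and $\int g_\theta(y|x)\mu(dx)\ge B^{-1}$. At most $Bd^B$ models have dimension $d$.
\end{assumption}

\begin{assumption}\label{a:analytic}
For each model there is a norm $\ns{\cdot}$ on $\CC^d$ for which $\Theta$ has diameter at most $B$. The maps $\theta\mapsto\psi_\theta(x,x',y)$ extend holomorphically to the $B^{-1}$-neighbourhood of $\Theta$ in this norm, with $|\psi_\theta|\le B^2$.
\end{assumption}

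\noindent The main case is that of densities expanded linearly in a basis. Then $\ns{\Delta}$ is the supremum norm of the change in $(q,g)$, and the constants do not depend on $d$.

For a function $f$ of $y_{-\infty:0}$, let $\var_kf$ be the supremum of $|f(y)-f(y')|$ over pairs of sequences that share their last $k$ coordinates.

\begin{prop}\label{p:filter}
Under Assumptions~\ref{a:mix}--\ref{a:analytic} there are $r>0$, $\rho_0<1$ and $C$, depending only on $B$, such that the following hold for $\theta\in\Theta$ and $\theta'\in\CC^d$ with $\ns{\theta'-\theta}\le r$.
\begin{itemize}
\item[(i)] For any initial law, the predictive density $p_{\theta'}(y_0|y_{-L:-1})$ is within $C\rho_0^L$ of a limit $p_{\theta'}(y_{-\infty:0})$. The limit is holomorphic in $\theta'$, and $\var_kp_{\theta'}\le C\rho_0^k$.
\item[(ii)] We have $B^{-2}\le p_\theta\le B$ and
\[
|p_{\theta'}-p_\theta|(y_{-\infty:0})\le C\sum_{t\le0}\rho_0^{|t|}\iint|\psi_{\theta'}-\psi_\theta|(x,x',y_t)\,\mu(dx)\mu(dx')\le\tfrac12B^{-2}.
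\]
\end{itemize}
\end{prop}

\begin{proof}
Set $\beta_{-1}=1$ and $\beta_{t-1}(x)=\int\psi_\theta(x,x',y_t)\beta_t(x')\mu(dx')$ for $t\le-1$. Assumption~\ref{a:mix} gives $\sup\beta_t\le B^2\inf\beta_t$ and $\beta_t(x')/\beta_{t-1}(x)\le B^4$. Define
\[
F_t(x,dx')=\psi_\theta(x,x',y_t)\frac{\beta_t(x')}{\beta_{t-1}(x)}\mu(dx'),
\]
and define $E_t$ in the same way with $\psi_{\theta'}-\psi_\theta$ in place of $\psi_\theta$. The Markov kernel $F_t$ dominates $B^{-2}$ times a probability measure. So it contracts complex measures of zero mass by the factor $\rho_1=1-B^{-2}$ in the total variation norm $\|\cdot\|$. The Schwarz lemma gives $|\psi_{\theta'}-\psi_\theta|\le Cr$, hence $\|\alpha E_t\|\le Cr\|\alpha\|$.

On complex measures $\alpha$ of mass one with $\|\alpha\|\le2$, put $\Phi_t(\alpha)=\alpha(F_t+E_t)/(1+\alpha E_t1)$. For small $r$, the denominator has modulus at least $1/2$ and $\|\Phi_t(\alpha)-\alpha F_t\|\le6\|\alpha E_t\|$. Also $\Phi_t$ has Lipschitz constant at most $\rho_1+Cr\le\rho_0:=(1+\rho_1)/2$.

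Start from the probability measure $\alpha_{-L-1}=\alpha'_{-L-1}\propto\beta_{-L-1}\eta$, and set $\alpha_t=\alpha_{t-1}F_t$ and $\alpha'_t=\Phi_t(\alpha'_{t-1})$. Then
\begin{equation}\label{e:rec}
\|\alpha'_t-\alpha_t\|\le\rho_1\|\alpha'_{t-1}-\alpha_{t-1}\|+6\|\alpha'_{t-1}E_t\|.
\end{equation}
By induction the left side is at most $Cr\le1$, so $\|\alpha'_t\|\le2$ throughout. The factors $\beta_t$ telescope. Hence the filter for $\theta'$ has a non-zero normalising constant and equals $\alpha'_{-1}$, and
\[
p_{\theta'}(y_0|y_{-L:-1})=\iint\alpha'_{-1}(dx)\psi_{\theta'}(x,x',y_0)\mu(dx')
\]
is holomorphic in $\theta'$. Since the contraction $\Phi_t$ depends only on $y_{t:-1}$, (i) follows. For (ii), the bounds on $p_\theta$ follow from Assumption~\ref{a:mix}. Take $\eta=\mu$, so that every $\alpha'_t$ has a $\mu$-density bounded by $C$, and iterate \eqref{e:rec}.
\end{proof}

Fix $\rho\in[\sqrt{\rho_0},1)$ and $A<\infty$. Let $\cP$ be the class of stationary laws on $\mathsf Y^{\mathbb Z}$ under which $y_0$ has a conditional $\nu$-density $p(y_{-\infty:0})$ given the past, with
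\[
A^{-1}\le p\le A,\qquad\var_k\log p\le A\rho^{2k}\quad(k\ge0).
\]
By Proposition~\ref{p:filter} we can, and do, take $A$ so large that $\cP$ contains every HMM obeying the bounds in Assumption~\ref{a:mix}.

\begin{assumption}\label{a:data}
The law $P$ of the data belongs to $\cP$.
\end{assumption}

\noindent It need not be an HMM. Expectations are under $P$ unless marked otherwise. Constants $C,c>0$ may change from line to line. They, and the meaning of `large $n$', depend only on $A,B,\rho$ and on the parameters indicated. Put
\[
\|f\|_\rho:=\|f\|_\infty+\sup_{k\ge0}\rho^{-k}\var_kf,\qquad f_t:=f(y_{-\infty:t}),\qquad G(f):=\sum_{t=1}^n(f_t-\EE f).
\]
The norm $\|\cdot\|_\rho$ is submultiplicative. For an integer $k\ge1$, $\|\cdot\|_k$ is the $L^k(P)$ norm. The Kullback--Leibler rate, the loss and the bias of a model are
\[
\KL(P\|P'):=\EE_P\log(p/p'),\qquad\KL(\theta):=\KL(P\|P_\theta),\qquad b_j:=\min_{\Theta_j}\KL(\theta).
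\]
Thus $\KL(\hat\theta_j)$ is the excess logarithmic loss in predicting an independent copy of the process, in analogy with \cite{shib80}.

Let $u_\theta:=\log(p_\theta/p)$ and $\ell_*:=\sum_{t=1}^n\log p_t$. Proposition~\ref{p:filter} gives
\begin{equation}\label{e:decomp}
|\ell(\theta)-\ell_*-G(u_\theta)+n\KL(\theta)|\le C.
\end{equation}
It also gives $\|\log p_{\theta'}\|_\rho\le C$ on the complex ball. By Cauchy's formula, for $\theta\in\Theta$ and $\ns\Delta\le r/2$,
\begin{equation}\label{e:taylor}
\log p_{\theta+\Delta}=\log p_\theta+\sum_{k\ge1}H_k(\Delta),\qquad\|H_k(\Delta)\|_\rho\le C(\ns\Delta/r)^k,
\end{equation}
where $H_k$ is a homogeneous polynomial of degree $k$ in $\Delta$.

\subsection{Concentration}

Let $(Tf)(y)=\int f(y,z)p(y,z)\nu(dz)$, where $(y,z)$ is $y$ with $z$ appended. Then $(Tf)_t=\EE[f_{t+1}|y_{-\infty:t}]$.

\begin{prop}\label{p:conc}
Under Assumption~\ref{a:data} there is a seminorm $\sigma$ on real functions with $\|f\|_\rho<\infty$ which has the following properties.
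\begin{itemize}
\item[(i)] Always $\sigma(f)\le C(\Lambda\|f\|_2+\|f\|_\rho/n)$. If $Tf=0$ then $\sigma(f)=\|f\|_2$. If $f\ge0$ then $\sigma^2(f)\le C\|f\|_\rho\EE f$. If $f$ depends only on the last $L$ coordinates then $\sigma(f)\le C_L\|f\|_2$.
\item[(ii)] For $\epsilon>0$ and $\|f\|_\rho\le c_\epsilon$, we have $\EE e^{G(f)}\le\exp\{1+(1+\epsilon)n\sigma^2(f)/2\}$.
\item[(iii)] For $k\ge1$, we have $\|G(f)\|_k\le C\{\sigma(f)\sqrt{nk}+k\|f\|_\rho\}$.
\end{itemize}
\end{prop}

\begin{proof}
If two pasts share their last $i\ge0$ coordinates, the conditional densities of the next $k$ observations have ratio between $e^{-C\rho^i}$ and $e^{C\rho^i}$, whatever $k$. Therefore
\[
\var_iT^kf\le\var_{i+k}f+(1-e^{-C\rho^i})\var_0f.
\]
With $[f]=\sup_i\rho^{-i}\var_if$, this gives $[T^kf]\le\rho^k[f]+C\var_0f$ and $\var_0T^kf\le\rho^k[f]+(1-c)\var_0f$. So a fixed power of $T$ contracts $\var_0f+\delta[f]$ for small $\delta$. Hence, for some $\varrho<1$,
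\begin{equation}\label{e:gap}
\|T^kf-\EE f\|_\rho\le C\varrho^k\|f\|_\rho.
\end{equation}
Put $h=\sum_{k\ge1}(T^kf-\EE f)$ and $D_t=f_t-\EE f+h_t-h_{t-1}$. These are martingale increments, $\|D\|_\rho+\|h\|_\rho\le C\|f\|_\rho$, and $G(f)=\sum_{t=1}^nD_t+h_0-h_n$. Define $\sigma(f):=\|D\|_2$.

(i) If $Tf=0$ then $D=f$. In general $\sigma(f)\le2\sum_{k\ge0}\|T^kf-\EE f\|_2$. Each term is bounded both by $\|f\|_2$ and by \eqref{e:gap}, which gives the first claim. If $f\ge0$, the square of each term is at most $C\varrho^k\|f\|_\rho\cdot2\EE f$. For the last claim, apply \eqref{e:gap} to $T^Lf$ and use $\|T^Lf\|_\rho\le C_L\|f\|_{L^1(\nu^{\otimes L})}\le C_L\|f\|_2$.

(ii) Let $w\ge0$ with $\|w\|_\rho$ small. Successive conditioning and \eqref{e:gap} give
\[
\EE\exp\sum_{t=1}^nw_t\le1+\sum_{k\ge1}\ \sum_{t_1\le\dots\le t_k}\EE w\prod_{i=2}^k\big(\EE w+C\varrho^{t_i-t_{i-1}}\|w\|_\rho\big).
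\]
Expand the product and group the terms by their number $l$ of factors $\EE w$. The times of these factors can be chosen in $\binom{n+l-1}{l}$ ways. Each is followed by a run of geometric factors, of total weight at most $(1-C\|w\|_\rho)^{-1}$. Summing over $l$,
\begin{equation}\label{e:pos}
\EE\exp\sum_{t=1}^nw_t\le\Big(1-\frac{\EE w}{1-C\|w\|_\rho}\Big)^{-n}\le\exp\frac{n\,\EE w}{1-(C+1)\|w\|_\rho}.
\end{equation}
Now let $a=1+\epsilon$, $M=\sum_{t=1}^nD_t$ and $V=\sum_{t=1}^n(T(D^2))_{t-1}$. If $\|f\|_\rho$ is small, then $\EE\exp(aM-a^3V/2)\le1$. H\"older's inequality and \eqref{e:pos} give
\[
\EE e^M\le\big(\EE e^{a^3V/(2\epsilon)}\big)^{\epsilon/a}\le\exp\{a^3n\sigma^2(f)/2\}.
\]
Since $|h_0-h_n|\le1$, this is (ii) after renaming $\epsilon$.

(iii) Apply (ii) to multiples of $\pm f$, and integrate the resulting Bernstein tail bound.
\end{proof}

It follows that $\KL^{1/2}$ behaves like a distance on $\cP$. We write $p^{(L)}$ for the stationary density of $L$ consecutive observations.

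\begin{prop}\label{p:kl}
For $P,P',P''\in\cP$ the following hold.
\begin{itemize}
\item[(i)] With $u=\log(p'/p)$, we have $c\|u\|_2^2\le\KL(P\|P')\le C\|u\|_2^2$ and $\sigma^2(u)\le C\KL(P\|P')$.
\item[(ii)] If $f\ge0$, then $\EE_{P'}f\le2\EE_Pf+C\|f\|_\rho\KL(P'\|P)$. The same holds with $\EE_P$ and $\EE_{P'}$ exchanged.
\item[(iii)] $\KL(P\|P')\le C\KL(P'\|P)$ and $\KL(P\|P'')\le C\{\KL(P\|P')+\KL(P'\|P'')\}$.
\item[(iv)] $\|p^{(L)}-p'^{(L)}\|^2_{L^2(\nu^{\otimes L})}\le C_L\KL(P\|P')$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The function $u$ is bounded and $\KL(P\|P')=\EE[e^u-1-u]$, which gives the first claim. For the second, write $u_t=\{u_t-(Tu)_{t-1}\}+(Tu)_{t-1}$. The function $-Tu$ is non-negative with mean $\KL(P\|P')$, so Proposition~\ref{p:conc}(i) applies to both terms.

(ii) We use the duality argument of \cite{bobkov}. Let $K=\KL(P'\|P)$. Freezing the observations before time $1$ changes $\sum_{t=1}^nf_t$ by at most $C\|f\|_\rho$. In particular, the divergence between the two laws of $y_{1:n}$ is at most $nK+C$. The variational formula for this divergence and Proposition~\ref{p:conc}(ii) give, as $n\to\infty$, that $\EE_{P'}f-\EE_Pf\le K+\sigma^2(f)$ whenever $\|f\|_\rho\le c$. Optimising over multiples of $\pm f$,
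\begin{equation}\label{e:transport}
|\EE_{P'}f-\EE_Pf|\le2\sigma(f)\sqrt K+C\|f\|_\rho K.
\end{equation}
For $f\ge0$ the right side is at most $\frac12\EE_Pf+C\|f\|_\rho K$, which gives both inequalities.

(iii) Combine (i) with (ii), applied to $\log^2(p'/p)$ and to $\log^2(p''/p')$.

(iv) Apply \eqref{e:transport} to $f=p'^{(L)}-p^{(L)}$. The left side is then the squared norm in question. Use Proposition~\ref{p:conc}(i) and (iii) above.
\end{proof}

\subsection{Uniform Bounds}

The factor $\log\log n$ below is the logarithm of the degree of a polynomial that approximates $\theta\mapsto\log p_\theta$.

\begin{prop}\label{p:sup}
Let Assumptions~\ref{a:mix}--\ref{a:data} hold. Let $f_\theta$ be real functions such that $f_\theta-\log p_\theta$ is affine in $\theta$. Suppose that $\sigma(f_\theta)\le s$ and $\|f_\theta\|_\rho\le\tau$ on a set $\Omega\subset\Theta$. Then, for every integer $k\ge d\log\log n$,
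\[
\Big\|\sup_{\theta\in\Omega}|G(f_\theta)|\Big\|_k\le C\big(s\sqrt{nk}+\tau k+n^{-1}\big).
\]
\end{prop}

\begin{proof}
By a volume comparison, $\Omega$ is covered by $C^d$ balls of $\ns\cdot$-radius $r/2$ with centres in $\Omega$. Let $\Omega'$ be the part of $\Omega$ in one ball. Truncating \eqref{e:taylor} at degree $D=\lceil C\Lambda\rceil$ gives a random polynomial $\Gamma$ of degree at most $D$, with $|G(f_\theta)-\Gamma(\theta)|\le1/n$ on $\Omega'$.

The restrictions to $\Omega'$ of polynomials of degree at most $kD$ form a space of dimension $N\le\binom{kD+d}{d}\le(2eDk/d)^d$. Fix a basis $e_1,\dots,e_N$. Choose $\theta_1,\dots,\theta_N\in\Omega'$ so that $|\det(e_l(\theta_i))|$ is at least half its supremum. These points are not random. By Cramer's rule, every $Q$ in the space satisfies $\sup_{\Omega'}|Q|\le2\sum_i|Q(\theta_i)|$. Taking $Q=\Gamma^k$,
\[
\EE\sup_{\Omega'}|\Gamma|^k\le2N\sup_{\theta\in\Omega}\big(\|G(f_\theta)\|_k+1/n\big)^k.
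\]
Sum over the balls and use Proposition~\ref{p:conc}(iii). The condition on $k$ makes $(2C^dN)^{1/k}$ bounded.
\end{proof}

\begin{prop}\label{p:unif}
Let Assumptions~\ref{a:mix}--\ref{a:data} hold and $\epsilon>0$. There are random variables $W_j\ge0$, with $\EE W_j\le C_\epsilon e^{-d_j}$, such that
\[
|G(u_\theta)|\le\epsilon n\KL(\theta)+C_\epsilon d_j\log\log n+W_j\qquad\text{for all }\theta\in\Theta_j.
\]
\end{prop}

\begin{proof}
Take integers $k\ge k_0:=\lceil d\log\log n\rceil$ and $i\ge0$. Apply Proposition~\ref{p:sup} on $\{n\KL(\theta)\le2^ik\}$ with moment $k+i$, using Proposition~\ref{p:kl}(i). With probability at least $1-e^{-k-i}$, on that set,
\[
|G(u_\theta)|\le Ck\big\{\sqrt{(1+i)2^i}+1+i\big\}\le\epsilon2^{i-1}k+C_\epsilon k.
\]
A union bound over $i$ shows that $X=\sup_\theta\{|G(u_\theta)|-\epsilon n\KL(\theta)\}$ satisfies $\PP[X>C_\epsilon k]\le2e^{-k}$. Take $W=(X-C_\epsilon k_0)_+$.
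\end{proof}

\section{Likelihood Expansions under Stable Identifiability}
\label{sec:local}

The next assumption quantifies the usual requirements of a unique maximiser and a non-singular information matrix.

\begin{assumption}\label{a:stable}
For each model there are a second norm $\nw\cdot$ on $\CC^d$ and numbers $\zeta,\kappa\ge1$ with the following properties.
\begin{itemize}
\item[(i)] $\ns\cdot\le\zeta\nw\cdot$. Also $\|\psi_{\theta'}-\psi_\theta\|_{L^2(\mu\otimes\mu\otimes\nu)}\le B\nw{\theta'-\theta}$ for $\theta\in\Theta$ and $\ns{\theta'-\theta}<B^{-1}$.
\item[(ii)] If $b\le B^{-1}$, there is a compact convex set $\Theta'\subset\Theta$ with non-empty interior such that
\[
\nw{\theta-\theta'}^2\le\kappa^2\KL(P_\theta\|P_{\theta'}),\qquad\theta,\theta'\in\Theta'.
\]
Every $\theta\in\Theta$ with $\KL(\theta)\le B^{-1}$ has the same $p_\theta$ as some point of $\Theta'$.
\item[(iii)] $\zeta^2\kappa^4d\le n/\Lambda^8$.
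\end{itemize}
\end{assumption}

\noindent The set $\Theta'$ allows for relabelling of states. The number $\kappa$ may grow with $d$, so ill-posed problems are included. In well-posed problems $\kappa$ is bounded and $\zeta^2\asymp d$, and then (iii) reads $d\le c\sqrt n/\Lambda^4$.

Call a model \emph{close} if $nb\le d\Lambda^2$. For a close model and large $n$, let $\theta^0$ minimise $\KL$ over $\Theta'$, so that $\KL(\theta^0)=b$. For $\Delta\in\RR^d$, let $s_\Delta$ be the score, that is, the term $H_1(\Delta)$ of \eqref{e:taylor} at $\theta^0$. Its martingale part is $(\xi_\Delta)_t:=(s_\Delta)_t-(Ts_\Delta)_{t-1}$.

\begin{prop}\label{p:local}
Let Assumptions~\ref{a:mix}--\ref{a:stable} hold, $\epsilon\in(0,1/10]$ and $n\ge n_\epsilon$. For a close model there is a linear bijection $\Delta\mapsto v$ of $\RR^d$ with $|v|^2=n\|\xi_\Delta\|_2^2$. Define vectors $Z$ and $U$ by $\ip Zv=G(\xi_\Delta)$ and $\ip Uv=-n\EE s_\Delta$. For a suitable constant $C_1\ge1$, put
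\[
\cV:=\{\Delta:\theta^0+\Delta\in\Theta',\ |v|\le C_1\Lambda\sqrt d\}.
\]
\begin{itemize}
\item[(i)] If $\theta\in\Theta'$ and $n\KL(\theta)\le d\Lambda^2$, then $\theta-\theta^0\in\cV$. If $|v|\le C_1\Lambda\sqrt d$, then $\ns\Delta\le C\Lambda^{-3}$ and $\|u_{\theta^0+\Delta}-u_{\theta^0}-\xi_\Delta\|_2\le C\Lambda^{-2}\sqrt{d/n}$.
\item[(ii)] On $\cV$ we have $\ip Uv\ge0$ and $|n\KL(\theta^0+\Delta)-nb-\ip Uv-|v|^2/2|\le Cd/\Lambda$. If $\theta^0$ is interior to $\Theta'$, then $U=0$.
\item[(iii)] The variable $\omega:=\sup_{\cV}|G(u_{\theta^0+\Delta})-G(u_{\theta^0})-\ip Zv|$ satisfies $\EE(\omega-\epsilon d)_+\le e^{-d}$.
\item[(iv)] $\EE|Z|^2=d$, $\ \EE[|Z|^2;|Z|>\Lambda\sqrt d]\le1$ and $\EE(|Z|^2-(1+\epsilon)d)_+\le C_\epsilon e^{-c_\epsilon d}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\gamma=\Lambda\sqrt{d/n}$, so that $b\le\gamma^2$ and $\zeta\kappa^2\gamma\le\Lambda^{-3}$. We begin with three estimates.

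First, Proposition~\ref{p:filter}(ii) and Assumption~\ref{a:stable}(i) give $\|u_{\theta^0+z\Delta}-u_{\theta^0}\|_2\le C|z|\nw\Delta$ for complex $|z|\le r/\ns\Delta$. By Cauchy's formula, $r_\Delta:=u_{\theta^0+\Delta}-u_{\theta^0}-s_\Delta$ satisfies
\begin{equation}\label{e:rem}
\|r_\Delta\|_2\le C\ns\Delta\nw\Delta\qquad\text{if }\ns\Delta\le r/2.
\end{equation}

Second, suppose that $\int f(y,z)p_{\theta^0}(y,z)\nu(dz)=0$ for all $y$. Then $Tf=T[f(1-p_{\theta^0}/p)]$, and $\|1-p_{\theta^0}/p\|_2\le C\gamma$ by Proposition~\ref{p:kl}(i). So
\begin{equation}\label{e:centred}
|\EE f|\le C\gamma\|f\|_2,\qquad\|Tf\|_2\le C\gamma\|f\|_\infty.
\end{equation}
The score $s_\Delta$ is real and has this property. Indeed, this is clear for directions pointing into $\Theta'$, and such directions span $\RR^d$.

Third, let $\theta$ be interior to $\Theta'$ and put $w=\log(p_{\theta+t\Delta}/p_\theta)$ for small real $t$. Assumption~\ref{a:stable}(ii) and Proposition~\ref{p:kl} give
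\[
t^2\nw\Delta^2\le C\kappa^2\EE_{P_\theta}w^2\le C\kappa^2\{\|w\|_2^2+\|w\|_\rho^2\KL(\theta)\}.
\]
Divide by $t^2$, let $t\to0$, and then let $\theta\to\theta^0$. We obtain $\nw\Delta^2\le C\kappa^2\|s_\Delta\|_2^2+C\kappa^2\zeta^2\gamma^2\nw\Delta^2$. For large $n$ the last term can be absorbed. Together with \eqref{e:centred}, this yields
\begin{equation}\label{e:fisher}
\nw\Delta\le C\kappa\|s_\Delta\|_2,\qquad\|s_\Delta-\xi_\Delta\|_2\le C\Lambda^{-3}\|s_\Delta\|_2.
\end{equation}
Hence $\|\xi_\Delta\|_2^2$ is a positive definite form, and $v$ exists.

(i) If $n\KL(\theta)\le d\Lambda^2$, then $\Delta=\theta-\theta^0$ has $\nw\Delta\le C\kappa\gamma$, by Assumption~\ref{a:stable}(ii) and Proposition~\ref{p:kl}(iii). So $\|r_\Delta\|_2\le C\Lambda^{-3}\gamma$ by \eqref{e:rem}, and $\|s_\Delta\|_2\le\|u_\theta\|_2+\|u_{\theta^0}\|_2+\|r_\Delta\|_2\le C\gamma$. This fixes $C_1$. Conversely, $|v|\le C_1\Lambda\sqrt d$ implies $\nw\Delta\le C\kappa\gamma$ by \eqref{e:fisher}. The remaining claims follow from \eqref{e:rem} and \eqref{e:fisher}.

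(ii) Let $w=s_\Delta+r_\Delta$ and $f=e^w-1-s_\Delta$. Then
\[
\KL(\theta^0+\Delta)-b=-\EE w=-\EE s_\Delta+\EE[e^w-1-w]-\EE f.
\]
We have $\|w\|_\infty\le C\Lambda^{-3}$ and $\|w\|_2\le C\gamma$. So the middle term is $\|\xi_\Delta\|_2^2/2+O(\Lambda^{-3}\gamma^2)$, and $\|f\|_2\le C\Lambda^{-3}\gamma$. Estimate \eqref{e:centred} applies to $f$ and gives $|\EE f|\le C\Lambda^{-3}\gamma^2$. As $n\Lambda^{-3}\gamma^2=d/\Lambda$, the expansion follows. The claims on $U$ are the first-order conditions for a minimum over a convex set.

(iii) The functions $u_{\theta^0+\Delta}-u_{\theta^0}-\xi_\Delta$, $\Delta\in\cV$, have $\|\cdot\|_\rho\le C\Lambda^{-3}$. By (i) and Proposition~\ref{p:conc}(i), they have $\sigma\le C\Lambda^{-1}\sqrt{d/n}$. Proposition~\ref{p:sup} with $k=\lceil d\log\log n\rceil$ gives $\|\omega\|_k\le Cd\Lambda^{-1/2}$. Thus $\EE(\omega-\epsilon d)_+\le\epsilon d\,(C\Lambda^{-1/2}/\epsilon)^k\le e^{-d}$.

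(iv) Orthogonality of martingale increments gives $\EE\ip Zv^2=|v|^2$, so $\EE|Z|^2=d$. By \eqref{e:fisher}, $\|\xi_\Delta\|_\rho\le C|v|/(\Lambda^4\sqrt d)$. Hence $|Z|\le Cn$, and Proposition~\ref{p:conc}(ii) gives, with $t=\epsilon/4$,
\[
\EE e^{\ip Zv}\le\exp\{1+(1+t)|v|^2/2\}\qquad\text{for }|v|\le\Lambda^2\sqrt d.
\]
A $1/2$-net of the sphere gives $\PP[|Z|>\Lambda\sqrt d]\le5^de^{1-d\Lambda^2/16}$. Therefore $\EE[|Z|^2;|Z|>\Lambda\sqrt d]\le e^{-d}$.

For smaller $|Z|$ we average over a Gaussian $v$, as in \cite{hsu}. Let $V\sim N(0,tI_d)$ be independent of $Z$. If $|Z|\le\Lambda\sqrt d$, then
\[
\EE_V\big[e^{\ip ZV};|V|\le\Lambda^2\sqrt d\big]=e^{t|Z|^2/2}\,\PP_V\big[|V+tZ|\le\Lambda^2\sqrt d\big]\ge\tfrac12e^{t|Z|^2/2}.
\]
So $\EE[e^{t|Z|^2/2};|Z|\le\Lambda\sqrt d]\le2e\{1-(1+t)t\}^{-d/2}\le2e\exp\{t(1+3t)d/2\}$. Since $\epsilon=4t$, Markov's inequality gives the last claim.
\end{proof}

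\section{AIC, BIC Prediction Properties}
\label{sec:main}

An Information Criterion selects an index $\hat\jmath$ that maximises $\ell(\hat\theta_j)-\pen_j$, and returns $\hat\theta=\hat\theta_{\hat\jmath}$. AIC has $\pen_j=d_j$, and BIC has $\pen_j=d_j\Lambda/2$.

\begin{define}[Efficiency]
A criterion is \emph{asymptotically efficient} if
\[
\limsup_{n\to\infty}\ \frac{\EE\KL(\hat\theta)}{\min_j\EE\KL(\hat\theta_j)}\le1.
\]
\end{define}

\noindent For every $j$, \eqref{e:decomp} and the definition of $\hat\jmath$ give
\begin{equation}\label{e:basic}
n\KL(\hat\theta)\le\{G(u_{\hat\theta})-\pen_{\hat\jmath}\}+\pen_j+\ell_*-\ell(\hat\theta_j)+C.
\end{equation}
Comparing $\hat\theta_j$ with a minimiser of $\KL$, we also have
\begin{equation}\label{e:bias}
\EE[\ell_*-\ell(\hat\theta_j)]\le nb_j+C.
\end{equation}

\subsection{Efficiency of AIC}

The following condition is needed only for the exact constant.

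\begin{assumption}\label{a:interior}
For every close model, $\Theta'$ contains the real $\ns\cdot$-ball of radius $\Lambda^{-2}$ about $\theta^0$.
\end{assumption}

\begin{theorem}\label{th:aic}
Let Assumptions~\ref{a:mix}--\ref{a:stable} hold, $\epsilon\in(0,1)$ and $n\ge n_\epsilon$.
\begin{itemize}
\item[(i)] We have $\EE\KL(\hat\theta_{\rm AIC})\le(1+\epsilon)\min_j(b_j+d_j/n)+C_\epsilon/n$.
\item[(ii)] If Assumption~\ref{a:interior} also holds, then
\begin{gather*}
\EE\KL(\hat\theta_{\rm AIC})\le(1+\epsilon)\min_j\Big(b_j+\frac{d_j}{2n}\Big)+\frac{C_\epsilon}n,\\
\EE\KL(\hat\theta_j)\ge(1-\epsilon)\Big(b_j+\frac{d_j}{2n}\Big)-\frac{C_\epsilon}n\quad\text{for every }j.
\end{gather*}
In particular, AIC is asymptotically efficient whenever $\min_j(nb_j+d_j)\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to take $\epsilon\le1/10$ and prove the bounds with a fixed multiple of $\epsilon$. We claim that, for every model,
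\begin{equation}\label{e:claim}
G(u_{\hat\theta_j})-d_j\le9\epsilon n\KL(\hat\theta_j)+C_\epsilon+W_j',\qquad W_j'\ge0,\quad\EE W'_j\le C_\epsilon e^{-c_\epsilon d_j}.
\end{equation}
On the event $n\KL(\hat\theta_j)>d\Lambda^2$, this follows from Proposition~\ref{p:unif}. Otherwise the model is close. By Assumption~\ref{a:stable}(ii) and Proposition~\ref{p:local}(i), we may replace $\hat\theta_j$ by an equivalent point $\theta^0+\hat\Delta$, where $\hat\Delta\in\cV$ has image $\hat v$. This changes $\ell$ by at most $C$.

Put $\varphi(v)=\ip{Z-U}v-|v|^2/2$ and $\bar\omega=\omega+Cd/\Lambda+C$. By \eqref{e:decomp} and Proposition~\ref{p:local}, on $\cV$,
\begin{equation}\label{e:opt}
|\ell(\theta^0+\Delta)-\ell(\theta^0)-\varphi(v)|\le\bar\omega,\qquad\varphi(v)\le\varphi(\hat v)+2\bar\omega.
\end{equation}
By convexity we may take $v=(1-\epsilon)\hat v$. As $\ip U{\hat v}\ge0$, we obtain
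\[
(1-\epsilon/2)|\hat v|^2-2\bar\omega/\epsilon\le\ip Z{\hat v}\le\tfrac12|Z|^2+\tfrac12|\hat v|^2.
\]
Thus $(1-\epsilon)|\hat v|^2\le|Z|^2+4\bar\omega/\epsilon$. Using this for the part $(\frac12-4\epsilon)|\hat v|^2$ of the right side,
\[
\ip Z{\hat v}\le(1-3\epsilon)|Z|^2+4\epsilon|\hat v|^2+2\bar\omega/\epsilon.
\]
Proposition~\ref{p:local}(ii) gives $|\hat v|^2\le2n\KL(\hat\theta_j)+2\bar\omega$. Also $b\le\KL(\hat\theta_j)$ and $(1-3\epsilon)(1+\epsilon)\le1-2\epsilon$. Inserting these in $G(u_{\hat\theta_j})\le G(u_{\theta^0})+\ip Z{\hat v}+\bar\omega$, we find
\[
G(u_{\hat\theta_j})-d\le9\epsilon n\KL(\hat\theta_j)+\big(G(u_{\theta^0})-\epsilon nb-\epsilon d\big)_++\big(|Z|^2-(1+\epsilon)d\big)_++\big(4\bar\omega/\epsilon-\epsilon d\big)_+.
\]
Propositions~\ref{p:conc}(ii) and \ref{p:kl}(i) give $\EE\exp\{c_\epsilon(G(u_{\theta^0})-\epsilon nb)\}\le e$. So the first positive part has mean at most $C_\epsilon e^{-c_\epsilon d}$. The same holds for the second, by Proposition~\ref{p:local}(iv). The third is at most $C_\epsilon+4(\omega-\epsilon^2d/8)_+/\epsilon$, to which Proposition~\ref{p:local}(iii) applies. This proves \eqref{e:claim}.

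Assumption~\ref{a:mix} gives $\sum_j\EE W'_j\le C_\epsilon$. By \eqref{e:basic}, for every $j$,
\begin{equation}\label{e:aic}
(1-9\epsilon)\,n\,\EE\KL(\hat\theta_{\rm AIC})\le d_j+\EE[\ell_*-\ell(\hat\theta_j)]+C_\epsilon.
\end{equation}
Together with \eqref{e:bias}, this proves (i).

For (ii), fix a model. If $nb>d\Lambda^2/2$, then $d\le\epsilon nb$, and both bounds for this model follow from (i) and $\KL\ge b$. So suppose that $nb\le d\Lambda^2/2$. By Assumption~\ref{a:interior}, $U=0$, and $v=Z$ is allowed in \eqref{e:opt} on the event $\mathcal E=\{|Z|\le\Lambda\sqrt d\}$. Proposition~\ref{p:local} gives $\EE[|Z|^2;\mathcal E]\ge d-1$ and $\EE\bar\omega\le\epsilon^2d+C$. Hence
\[
\EE[\ell(\hat\theta_j)-\ell(\theta^0)]\ge\tfrac12\EE[|Z|^2;\mathcal E]-\EE\bar\omega\ge(\tfrac12-\epsilon)d-C.
\]
As $\EE[\ell_*-\ell(\theta^0)]\le nb+C$, the upper bound follows from \eqref{e:aic}.

For the lower bound, work on $\mathcal E$. One possibility is that $n\KL(\hat\theta_j)>d\Lambda^2\ge nb+|Z|^2/2$. Otherwise \eqref{e:opt} gives $|\hat v-Z|^2\le4\bar\omega$, so $|\hat v|^2\ge(1-\epsilon)|Z|^2-4\bar\omega/\epsilon$. In both cases
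\[
n\KL(\hat\theta_j)\ge nb+\tfrac12(1-\epsilon)|Z|^2-3\bar\omega/\epsilon.
\]
Use $\KL\ge b$ outside $\mathcal E$, and take expectations.
\end{proof}

\subsection{Minimax Properties of AIC and BIC}

We measure smoothness by the rate of approximation, following \cite{yangbarron}.

\begin{assumption}\label{a:nested}
The models are nested, $\mathcal M_j$ being obtained from $\mathcal M_{j+1}$ by setting the last coordinates to zero. We have $d_1\le B$ and $d_j<d_{j+1}\le Bd_j$. Assumption~\ref{a:stable} holds with $\Theta_j'=\Theta_j$. For some $\theta_*\in\Theta_1$, every $\Theta_j$ contains the real $\ns\cdot$-ball of radius $B^{-1}$ about $\theta_*$.
\end{assumption}

\noindent Given $a_1\ge\dots\ge a_J\ge0$ with $a_J\le d_J/n$, put
\[
\mathcal A:=\{P\in\cP:b_j(P)\le a_j\text{ for all }j\},\qquad R(\lambda):=\min_j(a_j+\lambda d_j/n).
\]

\begin{theorem}\label{th:minimax}
Let Assumptions~\ref{a:mix}, \ref{a:analytic} and \ref{a:nested} hold, and let $n$ be large.
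\begin{itemize}
\item[(i)] With the infimum taken over all estimators $\hat P$ with values in $\cP$,
\[
cR(1)\le\inf_{\hat P}\sup_{P\in\mathcal A}\EE_P\KL(P\|\hat P)\le\sup_{P\in\mathcal A}\EE_P\KL(\hat\theta_{\rm AIC})\le CR(1).
\]
\item[(ii)] If $a_1>d_1\Lambda/n$, then $\sup_{P\in\mathcal A}\EE_P\KL(\hat\theta_{\rm BIC})\ge cR(\Lambda)$.
\end{itemize}
\end{theorem}

\noindent For instance, take $a_j=d_j^{-2\beta}$ and $d_J\ge n^{1/(2\beta+1)}$. AIC attains the minimax rate $n^{-2\beta/(2\beta+1)}$ without knowledge of $\beta$. The worst-case risk of BIC is at least of order $(n/\log n)^{-2\beta/(2\beta+1)}$.

\begin{proof}
The upper bound is Theorem~\ref{th:aic}(i). Write $P_*=P_{\theta_*}$, and apply Proposition~\ref{p:local} to $\mathcal M_j$ with data law $P_*$ and $\theta^0=\theta_*$. Let $d=d_j$, and let $\theta,\theta'\in\theta_*+\cV$ have images $v,v'$. We claim that
\begin{equation}\label{e:two}
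n\KL(P_\theta\|P_*)\le C(|v|^2+d/\Lambda),\qquad n\KL(P_\theta\|P_{\theta'})\ge c|v-v'|^2-Cd/\Lambda.
\end{equation}
The first bound follows from Propositions~\ref{p:local}(ii) and \ref{p:kl}(iii). For the second, let $f=\log^2(p_\theta/p_{\theta'})$. Proposition~\ref{p:local}(i) gives $\|f\|_\rho\le C\Lambda^{-6}$ and $n\EE_{P_*}f\ge|v-v'|^2/2-Cd\Lambda^{-4}$. Proposition~\ref{p:kl} gives $n\EE_{P_*}f\le Cn\KL(P_\theta\|P_{\theta'})+Cd\Lambda^{-4}$.

For $\lambda\in\{1,\Lambda\}$, let $j$ be the first index with $a_j\le\lambda d_j/n$. Then $R(\lambda)\le2\lambda d/n$, and $a_i>\lambda d/(Bn)$ for $i<j$. By \eqref{e:two}, if $\delta$ is a small constant, then $P_\theta\in\mathcal A$ whenever $|v|^2\le\delta\lambda d$.

(i) Take $\lambda=1$. For any integer $N\ge2$, the ball $|v|^2\le\delta d$ contains $N^d$ points with squared distances at least $\delta d/N^2$. Each corresponding law of $y_{1:n}$ has divergence at most $d+C$ from its law under $P_*$. Take $N$ to be a large constant. By Fano's inequality, every test among these points has maximal error probability at least $1/2$. By \eqref{e:two}, their pairwise rates are at least $cd/n$. By Proposition~\ref{p:kl}(iii), an estimate with loss below $c'd/n$ would identify the point. This proves the lower bound.

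(ii) Take $\lambda=\Lambda$, so that $j\ge2$. Choose $v$ orthogonal to the image of $\RR^{d_{j-1}}$, with $|v|^2=\delta d\Lambda$, and let $P=P_\theta$. Suppose that $\theta'\in\Theta_{j-1}$ has $n\KL(P\|P_{\theta'})\le d\Lambda$. Then $n\KL(P_*\|P_{\theta'})\le Cd\Lambda\le d\Lambda^2$, so \eqref{e:two} applies, with $v'\perp v$. It follows that $b_{j-1}(P)\ge c\delta d\Lambda/n$.

With probability at least $1/2$, the variables of Proposition~\ref{p:unif} with $\epsilon=1$ satisfy $\sum_iW_i\le C$. On that event, for every $i\ge j$,
\[
\ell(\hat\theta_i)-\ell(\hat\theta_1)\le Cd_i\log\log n+2n\KL(P\|P_*)\le Cd_i(\log\log n+\delta\Lambda).
\]
The difference of the BIC penalties is $(d_i-d_1)\Lambda/2\ge d_i\Lambda/(2B+2)$. For small $\delta$ and large $n$, BIC therefore selects an index below $j$, and its loss is at least $b_{j-1}(P)$.
\end{proof}

\subsection{A Result without Identifiability}

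\begin{theorem}\label{th:loglog}
Let Assumptions~\ref{a:mix}--\ref{a:data} hold and $\epsilon>0$. There is $\lambda_\epsilon$ such that any criterion with $\pen_j\ge\lambda_\epsilon d_j\log\log n$ satisfies, for all $n\ge16$,
\[
\EE\KL(\hat\theta)\le(1+\epsilon)\min_j\Big(b_j+\frac{\pen_j}n\Big)+\frac{C_\epsilon}n.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{p:unif} gives $G(u_{\hat\theta})-\pen_{\hat\jmath}\le\frac\epsilon{1+\epsilon}n\KL(\hat\theta)+\sum_jW_j$. Insert this in \eqref{e:basic}, take expectations and use \eqref{e:bias}.
\end{proof}

\noindent The penalty has the form that \cite{hq} introduced for consistency. Here the models may be overfitted or ill-posed, and may have any dimension.

\section{Examples}
\label{sec:examples}

Fix $0<\sigma^-\le1/2$ and $\sigma^+\ge3/2$. In both examples $(q_\theta,g_\theta)$ is affine in $\theta$. We take $\ns\Delta=\|\Delta q\|_\infty+\|\Delta g\|_\infty$ and $\nw\Delta=\|\Delta q\|_{L^2}+\|\Delta g\|_{L^2}$. Assumptions~\ref{a:mix}, \ref{a:analytic} and \ref{a:stable}(i) then hold with $B$ independent of the dimension. In this section constants may depend on the true law.

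\subsection{Unknown Emission Densities}

Let $\mathsf X=\mathsf Y=[0,1]$ with Lebesgue measure. The model $\cH(S,M)$ consists of all densities $q,g$ with values in $[\sigma^-,\sigma^+]$ that are constant on the cells of the regular $S\times S$ and $S\times M$ grids respectively. These are the $S$-state HMMs whose emissions are histograms with $M$ bins. The dimension is $d=S(S+M-2)$.

We identify the states with the $S$ cells, and write $\Gamma$ for the transition matrix, $\pi$ for its invariant law and $f_1,\dots,f_S$ for the emission densities. Call an $S$-state HMM \emph{regular} if $\Gamma$ is invertible, the $f_i$ are linearly independent, and $q,g$ take values in a compact subset of $(\sigma^-,\sigma^+)$. Its emission densities need not be histograms.

\begin{cor}\label{c:hist}
Let the data come from a regular $S$-state HMM $\theta^*$. Consider the models $\cH(S,M)$, with $M$ a power of two and $2\le M\le\sqrt n/\Lambda^5$. Then Assumptions~\ref{a:stable} and \ref{a:interior} hold for large $n$. If none of the models $\cH(S,2^j)$ contains $\theta^*$, AIC is asymptotically efficient.
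\end{cor}

\begin{proof}
We use the spectral identification of \cite{ahk}. For any $S$-state HMM,
\[
p^{(3)}=\sum_i\pi_i\,f_i^-\otimes f_i\otimes f_i^+,\qquad f_i^-=\sum_l\frac{\pi_l\Gamma_{li}}{\pi_i}f_l,\quad f_i^+=\sum_l\Gamma_{il}f_l.
\]
Integrate the first and third variables against the true emission densities. This gives a matrix $N(y)=F^-\operatorname{diag}(\pi_if_i(y))(F^+)^\top$, where $F^\pm_{li}=\ip{f^*_l}{f^\pm_i}$. The matrix $\bar N=\int N(y)dy$ is invertible at $\theta^*$, and hence whenever $p^{(3)}$ is $L^2$-close to its true value. In that case
\[
N(y)\bar N^{-1}=F^-\operatorname{diag}(f_i(y))(F^-)^{-1}.
\]
Fix $h\in L^2$ with the numbers $\ip{f_i^*}h$ distinct. The matrix $\int h(y)N(y)\bar N^{-1}dy$ has simple eigenvalues $\ip{f_i}h$ close to these numbers, which labels the states. Its spectral projections $\Pi_i$ are locally Lipschitz in $p^{(3)}$. So are the functions $f_i=\operatorname{tr}(\Pi_iN\bar N^{-1})\in L^2$. Pairing $p^{(2)}=\sum_{i,l}\pi_i\Gamma_{il}f_i\otimes f_l$ with the basis dual to $(f_i)$ recovers $\Gamma$, again in a Lipschitz way.

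By Proposition~\ref{p:kl}(iv), Assumption~\ref{a:stable}(ii) holds with bounded $\kappa$, after enlarging $B$. Here $\Theta'$ is the intersection of $\Theta$ with a small closed $\nw\cdot$-ball about $\theta^*$. Since $\zeta^2\le CM$, Assumption~\ref{a:stable}(iii) holds too.

For a close model, the same Lipschitz bound gives $\nw{\theta^0-\theta^*}\le C\Lambda\sqrt{d/n}$. Let $\bar\theta$ be obtained from $\theta^*$ by averaging over bins. It is an orthogonal projection, so $\ns{\theta^0-\bar\theta}\le\zeta\nw{\theta^0-\theta^*}\to0$. The densities of $\bar\theta$ stay away from $\sigma^\pm$, which gives Assumption~\ref{a:interior}. Finally, if no model contains $\theta^*$, then every $b_j$ is positive, and so $\min_j(nb_j+d_j)\to\infty$.
\end{proof}

\noindent Suppose that the $f_i^*$ are $\beta$-H\"older, $1/2<\beta\le1$. Proposition~\ref{p:filter}(ii), applied to the segment from $\theta^*$ to $\bar\theta$, gives $b\le CM^{-2\beta}$. AIC then has risk $O(n^{-2\beta/(2\beta+1)})$, with no logarithmic factor.

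\subsection{Unknown Transition Density}

Let $\mathsf X=\mathsf Y=\RR/\mathbb Z$ and $g(y|x)=\phi(y-x)$. The noise density $\phi$ is known and bounded, and its Fourier coefficients satisfy $|\hat\phi(k)|\ge c(1+|k|)^{-\alpha}$. Model $M$ consists of the transition densities with values in $[\sigma^-,\sigma^+]$ that are trigonometric polynomials of degree at most $M$ in each variable. Thus $d=2M(2M+1)$.

\begin{cor}
Consider the models with $1\le M^{4+8\alpha}\le n/\Lambda^9$, for large $n$. Theorem~\ref{th:aic}(i) holds for every $P\in\cP$, and Theorem~\ref{th:minimax} holds. Suppose further that $P$ is an HMM with this noise, whose transition density $q^*$ has values in $(\sigma^-,\sigma^+)$, has an absolutely convergent Fourier series, and is not a trigonometric polynomial. Then AIC is asymptotically efficient.
\end{cor}

\begin{proof}
We have $\zeta\le2M+1$. The invariant density $\pi$ has degree at most $M$, so $f(x,x')=\pi(x)q(x'|x)$ has degree at most $2M$. Also $p^{(2)}=f*(\phi\otimes\phi)$. Since $\pi\ge\sigma^-$ is a marginal of $f$,
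\[
\|q-q'\|_{L^2}\le C\|f-f'\|_{L^2}\le CM^{2\alpha}\|p^{(2)}-p'^{(2)}\|_{L^2}.
\]
By Proposition~\ref{p:kl}(iv), Assumption~\ref{a:nested} holds with $\kappa=CM^{2\alpha}$ and $q_{\theta_*}\equiv1$.

For the last claim, let $f^*_M$ be the Fourier sum of degree $2M$ of the true $f^*$. The same inversion gives $\|f_{\theta^0}-f^*_M\|_\infty\le CM^{1+2\alpha}\sqrt b$, which is $O(\Lambda^{-3})$ for close models. Every bias is positive, because $p^{(2)}$ determines $q$. So the least $M$ of a close model tends to infinity. The Fourier series of $f^*$ converges absolutely, hence $q_{\theta^0}\to q^*$ uniformly over close models. This gives Assumption~\ref{a:interior}, and Theorem~\ref{th:aic}(ii) applies.
\end{proof}

\section{Failure of AIC without Stable Identifiability}
\label{sec:fail}

In this section $P$ is the law of i.i.d.\ uniform variables on $[0,1]$, so $p\equiv1$ and $\ell_*=0$. Every model $\cH(S,M)$ is correct. For both lists below, the criterion of Theorem~\ref{th:loglog} with $\pen_j=\lambda_1d_j\log\log n$ has risk $O(n^{-1}\log\log n)$.

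\begin{theorem}\label{th:fail}
\begin{itemize}
\item[(i)] For every $\lambda>0$ there are $S$ and $a,c>0$ with the following property. For the nested list $\cH(S,2^j)$, $S\le2^j\le n^a$, any criterion with $0\le\pen_j\le\lambda d_j$ satisfies
\[
\PP\big[\KL(\hat\theta)\ge c\,n^{a-1}/\log\log n\big]\to1.
\]
\item[(ii)] Let $S_j$ be the largest power of two not exceeding $\max(4,\sqrt j)$. There are $a,c>0$ such that, for the nested list $\cH(S_j,2^j)$, $4\le2^j\le n^a$, any criterion with $0\le\pen_j\le c\,d_j\log\log n$ satisfies $\PP[\KL(\hat\theta)\ge n^{a-1}]\to1$.
\end{itemize}
\end{theorem}

\noindent The reason is that spare hidden states can fit interactions of high order. The gain in log-likelihood per parameter then grows with $S$.

\begin{prop}\label{p:gain}
There are constants $m_0,c_0>0$ with the following property. Let $S=4m$ with $m_0\le m\le\sqrt\Lambda$, and let $M$ be a multiple of four with $\Lambda^{10}\le M\le\sqrt n$. Then $\max_{\cH(S,M)}\ell\ge c_0\,d\log S$ with probability tending to one.
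\end{prop}

\begin{proof}
By \eqref{e:decomp} we may take $\eta=\mu$. Label the states $x=(l,i,o)$, with $1\le l\le m$ and $i,o\in\{-1,1\}$. Let $\chi(x)$ equal $o$ if $l=1$, $io$ if $1<l<m$, and $i$ if $l=m$. For $\vartheta\in(0,1]$ put
\[
q(x'|x)=1+\tfrac12\mathbf 1\{l'=l+1\}\,o\,i',\qquad g(y|x)=1+\tfrac\vartheta2\chi(x)\phi_l(y).
\]
On each group of four consecutive bins, $\phi_l$ takes the values $(\cos\alpha,\sin\alpha,-\cos\alpha,-\sin\alpha)$. There is one angle $\alpha$ for each $l$ and each group, so $N=mM/4$ angles in all. We have $\int\phi_l=0$ and $\int\phi_l^2=1/2$. The measure $\mu$ is invariant for $q$.

\emph{The likelihood.} Expand $\prod_tq(x_t|x_{t-1})g(y_t|x_t)$ and average over independent uniform states. A term survives only if, at every time, the signs $i_t$ and $o_t$ occur to even powers. This forces the non-constant factors to form disjoint runs of $m$ consecutive times, labelled $l=1,\dots,m$. Thus the likelihood is
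\[
L_n=\sum_{\mathcal I}\prod_{t\in\mathcal I}w_t,\qquad w_t=\varepsilon\prod_{l=1}^m\phi_l(y_{t-m+l}),\qquad\varepsilon=\frac{\vartheta^m}{2^{2m-1}m^m}.
\]
Here $\mathcal I$ ranges over the sets of right end points of disjoint intervals of length $m$ in $\{1,\dots,n\}$, including the empty set. Choose $\vartheta$ so that
\[
n\varepsilon^22^{-m}=s:=\tfrac18N\log m.
\]
This is possible because $(Cm)^{2m}=n^{o(1)}$ and $s\le n^{1/2+o(1)}$.

\emph{Its size under the alternative.} We have $L_t=L_{t-1}+w_tL_{t-m}$. By induction $|L_t/L_{t-1}-1|\le2\varepsilon$ and $L_{t-m}/L_{t-1}\in[1/2,2]$. So $|p_\theta-1|\ge|w_0|/2$, and $n\|p_\theta-1\|_2^2\ge s/4$. Proposition~\ref{p:kl} gives $n\KL(P_\theta\|P)\ge cs$. Under $P_\theta$, Propositions~\ref{p:conc} and \ref{p:kl} show that $\log L_n$ has mean $n\KL(P_\theta\|P)+O(1)$ and variance at most $Cn\KL(P_\theta\|P)+C$. Hence $P_\theta[\log L_n\ge cs/2]\to1$, uniformly in the angles.

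\emph{The second moment.} Let the angles be independent and uniform. We show that the resulting mixture of laws of $y_{1:n}$ is at total variation distance $o(1)$ from the uniform law. The event $\{\max\ell\ge cs/2\}$ then has probability tending to one under $P$ as well. Since $s\ge c\,d\log S$, this will prove the proposition.

Take two independent draws of the angles, with likelihoods $L_n,L_n'$, and put $R_l=2\int\phi_l\phi_l'$. This is an average of $M/4$ independent cosines of uniform angles. A union of disjoint intervals of length $m$ determines the intervals, so terms with different $\mathcal I$ are orthogonal under $P$. Therefore
\[
\EE_P[L_nL_n']\le\exp\Big(s\prod_l|R_l|\Big)\le\exp(s\bar R^m),\qquad\bar R:=\frac1m\sum_l|R_l|.
\]
It suffices to show that $\EE\exp(s\bar R^m)\le1+o(1)$, since the $\chi^2$-divergence then tends to zero.

The variable $\bar R$ is a maximum of $2^m$ variables, each distributed as an average $X$ of $N$ independent cosines. Hoeffding's inequality gives $\PP[X\ge x]\le e^{-Nx^2/2}$. From $\EE e^{t(\cos\alpha-1)}\le Ct^{-1/2}$ with $t=\sqrt m$, we get $\PP[X\ge1-m^{-1/2}]\le(Cm^{-1/4})^N$. Split the expectation into three ranges, with $m_0$ large.
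\begin{itemize}
\item If $\bar R\le N^{-2/5}$, then $s\bar R^m=o(1)$.
\item If $N^{-2/5}<\bar R\le1-m^{-1/2}$, then $s\bar R^m\le se^{-(m-2)/\sqrt m}\bar R^2\le N\bar R^2/4$. The contribution is at most $2^{m+1}\exp(-N^{1/5}/4)=o(1)$.
\item The range $\bar R>1-m^{-1/2}$ contributes at most $2^me^s(Cm^{-1/4})^N=2^m(Cm^{-1/8})^N=o(1)$.\qedhere
\end{itemize}
\end{proof}

It remains to show that so large a gain in likelihood forces a large loss.

\begin{proof}[Proof of Theorem~\ref{th:fail}]
Take $a\le1/4$. Let $\cH(S,M)$ be the largest model in the list and $d$ its dimension, so that $n^a/2<M\le n^a$. In (i), choose $S=4m$ with $m\ge m_0$ and $\lambda\le\frac12c_0\log S$. In (ii), $\log S\ge\frac13\log\log n$ for large $n$, and we choose $c=c_0/6$. In both cases the penalty of the largest model is at most $\frac12c_0d\log S$. By Proposition~\ref{p:gain} and \eqref{e:decomp}, with probability tending to one,
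\begin{equation}\label{e:big}
G(u_{\hat\theta})\ge\tfrac12c_0d\log S-C.
\end{equation}
By nesting, $\hat\theta\in\cH(S,M)$. For $t\le n^{2a}$ let $\Omega=\{\theta\in\cH(S,M):n\KL(\theta)\le t\}$ and $\tau=\sup_\Omega\|u_\theta\|_\infty^{1/2}$. Since $\var_ku_\theta\le A\rho^{2k}$, we have $\|u_\theta\|_\rho\le C\tau$ on $\Omega$. Proposition~\ref{p:sup} gives, with probability tending to one,
\begin{equation}\label{e:small}
\sup_\Omega|G(u_\theta)|\le C\big(\sqrt{td\log\log n}+\tau d\log\log n+1\big).
\end{equation}
We choose $t$ and $a$ so that \eqref{e:big} and \eqref{e:small} force $\hat\theta\notin\Omega$.

(ii) The function $u_\theta$ depends only on the bins of the observations. It varies by at most $C\rho^L$ once the last $L$ bins are fixed, which is an event of probability $M^{-L}$. Hence, on $\Omega$,
\[
\|u_\theta\|_\infty\le C\rho^L+M^{L/2}\|u_\theta\|_2\le C\rho^L+Cn^{(aL+2a-1)/2}.
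\]
Taking $L$ large and then $a$ small makes $\tau$ smaller than any given constant. Take $t=\delta d\log\log n$ with $\delta$ small. Then $\hat\theta\notin\Omega$ with probability tending to one, and $t\ge n^a$ for large $n$.

(i) Now $S$ is fixed, and constants may depend on it. We first show that there is $L_0=L_0(S)$ such that, for every $l$ and every $\theta\in\cH(S,M)$,
\begin{equation}\label{e:noether}
\|p_\theta^{(l)}-1\|_\infty\le C^l\max_{l'\le L_0}\|p_\theta^{(l')}-1\|_\infty.
\end{equation}
Let $Q_y$ be the block diagonal matrix with blocks $\Gamma\operatorname{diag}(f_i(y))$ and $1$. Then
\[
p_\theta^{(l)}(y_{1:l})-1=(\pi,-1)\,Q_{y_1}\cdots Q_{y_l}\mathbf 1.
\]
The $Q_y$ span a space of dimension at most $S+1$. Choose among them a basis of maximal volume, and repeat elements to obtain $T_1,\dots,T_{S+1}$. Every $Q_y$ is a combination of these with coefficients in $[-1,1]$. At the cost of a factor $(S+1)^l$, it is enough to treat products $T_w$ of the $T_i$ along words $w$.

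Regard the entries of the $T_i$ as indeterminates. The modules over the polynomial ring generated by $\{T_w\mathbf 1:|w|\le l\}$ increase with $l$. By Hilbert's basis theorem they stabilise at some $L_0$, which depends only on $S$. So each $T_w\mathbf 1$ with $|w|=L_0+1$ is a combination of those with $|w|\le L_0$. The coefficients are polynomials, hence bounded on our bounded set of matrices. By induction the same holds for $|w|=l$, with coefficients of total size at most $C^l$. This proves \eqref{e:noether}.

On $\Omega$, Proposition~\ref{p:kl}(iv) bounds the maximum in \eqref{e:noether} by $CM^{L_0/2}\KL(\theta)^{1/2}$. This is at most $n^{-1/4}$ for small $a$. Take $l=\lfloor c'\Lambda\rfloor$ with $c'$ small. Then $p_\theta^{(l+1)}/p_\theta^{(l)}=1+O(n^{-1/8})$, and this ratio is within $C\rho^l$ of $p_\theta$. So $\tau$ is bounded by a negative power of $n$. Take $t=\delta d/\log\log n$ with $\delta$ small. Again $\hat\theta\notin\Omega$ with probability tending to one.
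\end{proof}

\begin{rem}
The failure persists when the true law is required to be regular. In (i), the regular points $P'$ of the smallest model accumulate at $P$. For each $n$, choose $P'$ so close to $P$ that $\KL(P\|P')\le n^{-2}$ and the laws of $y_{1:n}$ are within $1/n$ in total variation. By Proposition~\ref{p:kl}(iii), the risk of AIC under $P'$ is at least $c\,n^{a-1}/\log\log n$. The minimax risk over these points is $O(n^{-1}\log\log n)$, by Theorem~\ref{th:loglog}. So AIC is not minimax-rate optimal over them, although Corollary~\ref{c:hist} and Theorem~\ref{th:aic} give it risk $O(1/n)$ at each fixed one.
\end{rem}

\section{Conclusions and Remarks}
\label{sec:final}

The conjecture of \cite{ybs} holds for stably identifiable HMMs, where AIC is also asymptotically efficient. It fails for HMMs at large. The smallest penalty per parameter that works for all lists satisfying Assumptions~\ref{a:mix}--\ref{a:analytic} has order $\log\log n$. The counterexample uses more hidden states than the data require, and we have not tried to optimise their number.

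Strong mixing and bounded densities are used throughout, so stochastic volatility models on $\RR$ are not covered. We do not know how far the growth condition in Assumption~\ref{a:stable}(iii) can be relaxed. When the biases stay bounded away from zero, Theorem~\ref{th:aic} remains valid but does not control the excess risk sharply. A finer result there would presumably need a penalty that accounts for misspecification. Finally, for a fixed number $S$ of states, the proof of Theorem~\ref{th:fail}(i) shows that a penalty $C(S)\,d$ needs $C(S)\ge c\log S$ when $S$ is large. Whether some finite $C(S)$ suffices without identifiability remains open.

\end{document}
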